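# The BMV property without Schatten hypotheses, and sharp bounds for higher-order spectral shift functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be semibounded and let $H_t=H+tV$ be a form sum with $V\ge0$. We prove that $t\mapsto\operatorname{Tr}(e^{-H}-e^{-H_t})$ is a Bernstein function whenever this trace is defined. The same holds for every completely monotone function in place of the exponential. This removes the relative boundedness and relative Schatten hypotheses from a theorem of Pradhan and Skripka. We extend their positivity theorem for spectral shift functions to form perturbations, including ones that are not relatively compact, and show that it fails without semiboundedness. We also obtain the optimal constant $1/k!$ in the Potapov–Skripka–Sukochev estimate.

## 1. Introduction

Hilbert spaces are separable and test functions are real. We write $S^p$ for the Schatten classes. The positive and negative parts of an operator, function or measure $X$ are $X_\pm\ge0$. In expressions such as $\operatorname{Tr}(V^k)_\pm$, the trace is taken last.

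A *Bernstein function* is a function on $(0,\infty)$ of the form
$$\Phi(t)=c+\gamma t+\int_{(0,\infty)}(1-e^{-ts})\,d\mu(s),\qquad c,\gamma\ge0,\quad \mu\ge0,\quad \int\min(1,s)\,d\mu<\infty .$$

For a family $H_t=H+tV$ put
$$R_k(f)=f(H_1)-\sum_{i<k}\frac1{i!}\frac{d^i}{dt^i}f(H_t)\Big|_{t=0}.$$
A *spectral shift function of order $k$* is a real function $\eta_k\in L^1_{\rm loc}(\mathbb R)$ such that
$$\operatorname{Tr}R_k(f)=\int f^{(k)}\eta_k\,dx\qquad(f\in C_c^\infty(\mathbb R)).\tag{1}$$
It is determined up to a polynomial of degree less than $k$.

### 1.1 Previous results

Stahl [St] proved the Bessis–Moussa–Villani (BMV) conjecture: for Hermitian matrices with $V\ge0$, the function $\operatorname{Tr}e^{-H-tV}$ is the Laplace transform of a positive measure. Heinävaara [He] strengthened this result, and Dinh, Le and Vuong [DLV] proved a version for spectral pinchings. Stahl's theorem has been extended to trace class semigroups [DNN] and to finite von Neumann algebras [PRT].

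For semibounded $H$ with essential spectrum, Pradhan and Skripka first treated $0\le V\in S^1$ in [PS1]. The strongest result I know is in their paper [PS2]. It assumes that, for some $n\in\mathbb N$,
$$V\text{ is symmetric and }H\text{-bounded},\qquad V(H-i)^{-p}\in S^{n/p}\quad(p=1,\dots,n).\tag{2}$$
If $V\ge0$ and $H\ge m>0$, then $\operatorname{Tr}(f(H)-f(H_t))$ is a Bernstein function for $f=e^{-x}$, and for $f=x^{-r}$ with $r\ge2n$ ($r\ge1$ if $n=1$).

For arbitrary self-adjoint $H$ and $V=V^*\in S^k$, there is a unique integrable $\eta_k$. It is supported in the convex hull of the spectra of $H$ and $H_1$, and $\|\eta_k\|_1\le c_k\|V\|_k^k$. This is due to Krein [Kr] for $k=1$, Koplienko [Ko] for $k=2$, and Potapov, Skripka and Sukochev [PSS] for $k\ge3$, where $c_k$ is unspecified. For $V(H-i)^{-k}\in S^1$ as part of (2), functions of all orders are constructed in [CNP]. For $V(H-i)^{-1}\in S^k$, there is an $\eta_k$ that is integrable against $(1+|x|)^{-k-\varepsilon}$ for every $\varepsilon>0$ [NS, CNP].

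The *sign rule* says that $\eta_k\ge0$ for even $k$, and that $\pm\eta_k\ge0$ for odd $k$ if $\pm V\ge0$. It was proved for $V\in S^k$ in [PS1]. It was proved in [PS2] for semibounded $H$, under either (2) or $V(H-i)^{-1}\in S^k$.

### 1.2 New results

In Theorems 1–3, $H$ is bounded below. After adding a constant, we assume $H\ge m>0$. Let $h$ be the closed form of $H$.

**Theorem 1.** *Let $v\ge0$ be any quadratic form such that $h+v$ is closed on a dense domain $\mathcal D$. For $t>0$ let $H_t$ be the operator of $h+tv$.*

*(a) Let $g\in C^\infty(0,\infty)$ be nonconstant, with $g'$ completely monotone. Let $\Theta$ be the set of $t>0$ for which $g(H_t)-g(H)\in S^1$. Then there is a Bernstein function $\Phi$ with*
$$\operatorname{Tr}\big(g(H_t)-g(H)\big)=\Phi(t)\qquad(t\in\Theta).$$
*If $\Theta=(0,\infty)$, then the constant term $c=\Phi(0+)$ vanishes if and only if $\mathcal D$ is a core for $h$.*

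*(b) Suppose that $f(H_t)-f(H)\in S^1$ for all $t>0$ and all $f\in C_c^\infty(\mathbb R)$. Then each function $t\mapsto\operatorname{Tr}(f(H_t)-f(H))$ is smooth on $(0,\infty)$. For $k\ge1$, its $k$th derivative is nonnegative whenever $f^{(k)}\ge0$ on $(0,\infty)$.*

Examples of $g$ are $-e^{-x}$, $-x^{-r}$ $(r>0)$, $\log x$ and $x^\alpha$ $(0<\alpha\le1)$. For unbounded $g$, the condition defining $\Theta$ means that $g(H_t)=g(H)+T$ with $T\in S^1$. Thus (a) assumes only what is needed to write down its conclusion.

Now let $v$ be a symmetric form of arbitrary sign that is bounded relative to $h$. This means that
$$v[u]=\langle KH^{1/2}u,H^{1/2}u\rangle$$
for a bounded operator $K=K^*$. Let $J$ be the open interval of those $t$ for which $1+tK$ is positive and invertible. For $t\in J$, let $H_t$ be the operator of $h+tv$. Put $P_l=E_H((0,2^l])$ for $l\in\mathbb Z$, and consider the conditions
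$$\text{(L)}\quad KP_l\in S^1\ \text{ for all }l;\qquad\qquad \text{(L}_r)\quad \sum_l2^{-lr}\|KP_l\|_1<\infty .$$
For $\kappa>-1$ set
$$\ell_k(\kappa)=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\Big(\frac{\kappa}{1+t\kappa}\Big)^kdt=\frac1{(k-1)!}\int_0^\kappa\frac{s^{k-1}}{1+s}\,ds .$$

**Theorem 2.** *Let $1\in J$ and $k\ge1$. Assume either (L) or $K\in S^k$. Then $R_k(f)\in S^1$ for all $f\in C_c^\infty(\mathbb R)$, and there is a unique spectral shift function $\eta_k$ vanishing on $(-\infty,0)$. It vanishes below $\min(\inf\sigma(H),\inf\sigma(H_1))$ and obeys the sign rule. If $K\in S^k$, then moreover*
$$\int_0^\infty(\eta_k)_\pm\frac{dx}{x^k}\le\operatorname{Tr}\ell_k(K)_\pm,\qquad \int_0^\infty\eta_k\frac{dx}{x^k}=\operatorname{Tr}\ell_k(K).\tag{3}$$

The bound in (3) has no loss of $\varepsilon$ in the weight. It is an equality whenever the sign rule applies.

Theorem 2 contains the sign and uniqueness theorems of [PS2]. Indeed, let $V$ be symmetric and $H$-bounded. The three lines theorem, applied to $P_lH^{-z}VH^{z-1}P_l$, gives $\|K\|_p\le\|VH^{-1}\|_p$ for $1\le p\le\infty$. So $V(H-i)^{-1}\in S^k$ implies $K\in S^k$, while (2) implies (L) by Theorem 3(a) below. In both cases $\|K\|<1$ after adding a large constant to $H$.

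**Theorem 3.** *Let $r>0$, let $f=e^{-x}$ or $f=x^{-r}$, and put $F(t)=f(H_t)-f(H)$.*

*(a) Condition (L$_r$) implies $F(t)\in S^1$ for all $t\in J$. If $v$ comes from a symmetric $H$-bounded operator $V$ with $VH^{-n}\in S^1$, $n\in\mathbb N$, then (L$_r$) holds whenever $r\ge n-1$. If $r<n-1$, there is a pair satisfying (2), with $V\ge0$, such that $x^{-r}$ gives $F(t)\notin S^1$ for all $t>0$.*

*(b) Let $k\ge1$ and assume (L$_r$) or $K\in S^k$. Then $F^{(k)}(t)\in S^1$ for $t\in J$. If $v\ge0$, then on $[0,\infty)$ the function $(-1)^k\operatorname{Tr}F^{(k)}$ is the Laplace transform of a finite positive measure on $[0,\infty)$. If $k$ is even and $f=e^{-x}$, then for $v$ of any sign there is a finite positive measure $\mu$ with*
$$\operatorname{Tr}F^{(k)}(t)=\int_{\mathbb R}e^{-ts}\,d\mu(s)\qquad(t\in J).$$

By Theorems 1 and 3(a), the BMV theorem of [PS2] needs only the case $p=n$ of (2). Its range $r\ge2n$ improves to the optimal range $r\ge n-1$, $r>0$.

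The last theorem concerns operators that need not be semibounded.

**Theorem 4.** *(a) For any self-adjoint $H$ and any $V=V^*\in S^k$, the integrable spectral shift function satisfies*
$$\int(\eta_k)_\pm\,dx\le\frac{\operatorname{Tr}(V^k)_\pm}{k!},\qquad\text{and hence}\qquad\|\eta_k\|_1\le\frac{\|V\|_k^k}{k!}.$$
*The constant $1/k!$ is optimal.*

*(b) There is a pair satisfying (2) with $n=2$ for which no spectral shift function of order $2$ is nonnegative.*

The essentially new case of (a) is odd $k\ge3$ with indefinite $V$, where the sign rule gives no information.

**Examples.** Let $H=1-\Delta$ on $L^2(\mathbb R^d)$.

(i) Let $V\ge0$ be compactly supported and locally integrable outside a closed null set. An instance that is not even form bounded is $|x|^{-12}1_{|x|<1}$. By the Feynman–Kac formula, $D_\tau=e^{-\tau H}-e^{-\tau H_t}$ has a kernel bounded by $Ce^{-\varepsilon(|x|^2+|y|^2)}$. Inserting $\langle x\rangle^{-d}\langle x\rangle^{d}$ in
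$$D_1=e^{-H/2}D_{1/2}+D_{1/2}e^{-H_t/2}$$
writes both terms as products of Hilbert–Schmidt operators. So Theorem 1 applies to $g=-e^{-x}$ with $\Theta=(0,\infty)$.

(ii) Let $v[u]=\int\langle G\nabla u,\nabla u\rangle$, where $G\ne0$ is a bounded, measurable, compactly supported, real symmetric matrix function with $1+G\ge\delta>0$. Then $K$ is not compact, but $\|KP_l\|_1=O(2^{ld/2})$ by [Si2, Theorem 4.5]. So Theorem 2 applies in every order.

### 1.3 Standard facts

**(K)** Let $H,H'\ge m>0$ and $g\in C^\infty(0,\infty)$ with $g'>0$. Suppose $g(H')=g(H)+T$ with $T\in S^1$. Then there is a real $\xi\in L^1(g'dx)$, vanishing below $m$, with $\operatorname{Tr}T=\int g'\xi$. Moreover,
$$f(H')-f(H)\in S^1,\qquad\operatorname{Tr}\big(f(H')-f(H)\big)=\int f'\xi$$
whenever $f=\phi\circ g$ on $[m,\infty)$ with $\phi\in C_c^\infty(\mathbb R)$. This is Krein's theorem [Kr] for $g(H)$ and $g(H')$, followed by a change of variable. It covers all $f\in C_c^\infty(\mathbb R)$. When $g=-1/x$, it also covers $f=e^{-\beta x}$ for $\beta>0$.

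**(B)** A finite pointwise limit of Bernstein functions on $(0,\infty)$ is a Bernstein function. The same holds for completely monotone functions [SSV, Chapters 1 and 3].

**(G)** If $X_j\to X$ and $Y_j^*\to Y^*$ strongly, and $T_j\to T$ in $S^p$ with $p<\infty$, then $X_jT_jY_j\to XTY$ in $S^p$.

For $\varphi\in C_c^\infty(\mathbb R)$, let $I^k\varphi$ denote a function in $C_c^\infty(\mathbb R)$ whose $k$th derivative equals $\varphi$ on $(0,\infty)$. To obtain one, integrate $k$ times from $+\infty$ and cut off on the negative axis.

## 2. Dimension-free estimates for matrices

In this section $H$ and $V$ are Hermitian matrices. The first lemma follows at once from [DLV, Theorem 3.1]. We include their Herglotz function argument for completeness.

**Lemma 5.** *There is a finite positive compactly supported measure $\nu$ on $\mathbb R^2$ such that, for all $f\in C^2(\mathbb R)$ and $t\in\mathbb R$,*
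$$\operatorname{Tr}\big[f(H+tV)-f(H)-tf'(H)V\big]=t^2\int f''(a+tb)\,d\nu(a,b).\tag{4}$$

*Proof.* For a square matrix $X$, let $\iota(X)$ be the sum of $(\operatorname{Im}\mu)_+$ over its eigenvalues $\mu$. The function $\iota$ is continuous and positively homogeneous. Let $E_\lambda$ be the spectral projections of $H$, and put $\mathcal EM=\sum_\lambda E_\lambda ME_\lambda$.

Let $M$ be Hermitian and invertible, and let $\operatorname{Im}z>0$. If $Mu=\mu(H-z)u$ with $u\ne0$, then $\mu\ne0$. Also $\mu$ is not real, because $\langle Mu,u\rangle$ is real and $\langle(H-z)u,u\rangle$ is not. Hence the sum of the eigenvalues of $(H-z)^{-1}M$ in the upper half-plane is holomorphic in $z$.

Thus $U(z)=\iota((H-z)^{-1}M)$ is nonnegative and harmonic. It is continuous up to $\mathbb R\setminus\sigma(H)$, and
$$\lim_{y\to\infty}yU(iy)=\iota(iM)=\operatorname{Tr}M_+,\qquad \lim_{y\downarrow0}yU(\lambda+iy)=\iota(iE_\lambda M)=\operatorname{Tr}(E_\lambda ME_\lambda)_+ .$$
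These are the total mass and the atoms of its Herglotz measure. Therefore
$$\operatorname{Tr}M_+-\operatorname{Tr}(\mathcal EM)_+=\frac1\pi\int\iota\big((H-a)^{-1}M\big)\,da .$$

Put $\rho(a,b)=\pi^{-1}\iota((H-a)^{-1}(V-b))$. Take $M=H+tV-x$ with $t\ne0$. Then $(H-a)^{-1}M=1+t(H-a)^{-1}(V-b)$ for $b=(x-a)/t$. The spectrum of a product of two Hermitian matrices is invariant under conjugation. So for all but finitely many $x$,
$$\operatorname{Tr}(H+tV-x)_+-\operatorname{Tr}(H+t\mathcal EV-x)_+=|t|\int\rho\big(a,(x-a)/t\big)\,da .$$
The left side is bounded and vanishes for large $|x|$. Taking $t=\pm1$ shows that $\rho\,da\,db$ is finite and compactly supported. Integrating against $f''(x)\,dx$ gives
$$\operatorname{Tr}f(H+tV)-\operatorname{Tr}f(H+t\mathcal EV)=t^2\iint f''(a+tb)\rho(a,b)\,da\,db .$$

Let $(h_i,v_i)$ be the joint eigenvalues of the commuting matrices $H$ and $\mathcal EV$. Since $\operatorname{Tr}f'(H)V=\operatorname{Tr}f'(H)\mathcal EV$, Taylor's formula gives (4) with
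$$\nu=\rho\,da\,db+\sum_iv_i^2\int_0^1(1-s)\,\delta_{(h_i,sv_i)}\,ds.\qquad\square$$

The key observation is that two one-dimensional images of $\nu$ can be computed exactly.

**Proposition 6.** *For each $k\ge1$ there is a real measure $\sigma_k$ on the convex hull of $\sigma(H)$ such that, for smooth $f$,*
$$\frac{d^k}{dt^k}\operatorname{Tr}f(H+tV)\Big|_{t=0}=\int f^{(k)}d\sigma_k,\qquad (\sigma_k)_\pm(\mathbb R)\le\operatorname{Tr}(V^k)_\pm .$$
*If $H>0$ and $K=H^{-1/2}VH^{-1/2}$, then*
$$\int x^{-k}d(\sigma_k)_\pm\le\operatorname{Tr}(K^k)_\pm,\qquad\int x^{-k}d\sigma_k=\operatorname{Tr}K^k .$$
*For odd $k\ge3$ we have $|\sigma_k|\le C_k(\sigma_{k-1}+\sigma_{k+1})$, with $C_k$ depending only on $k$.*

*Proof.* For $k=1$ take $\sigma_1=\sum_\lambda\operatorname{Tr}(E_\lambda V)\delta_\lambda$. If $H>0$, then $x^{-1}\sigma_1=\sum_\lambda\operatorname{Tr}(E_\lambda K)\delta_\lambda$. The claims follow because $\pm\operatorname{Tr}(EX)\le\operatorname{Tr}X_\pm$ for every projection $E$ and Hermitian $X$.

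For $k\ge2$, differentiating (4) shows that we may take $\sigma_k$ to be the $a$-marginal of $k(k-1)b^{k-2}\nu$. Testing $k=2$ on convex functions that are affine near the convex hull of $\sigma(H)$ gives the support statement. The last assertion follows from $2|b|^{k-2}\le b^{k-3}+b^{k-1}$.

Now take $f=x^k$. If $H>0$, take also $f=\log x$ near the convex hull of the spectrum, and use $\det(H+tV)=\det H\det(1+tK)$. For all $k\ge2$ we obtain
$$\operatorname{Tr}V^k=k(k-1)\int b^{k-2}d\nu,\qquad \operatorname{Tr}K^k=k(k-1)\int(b/a)^{k-2}a^{-2}d\nu .$$
By polynomial approximation, every $\phi\in C^2(\mathbb R)$ with $\phi(0)=\phi'(0)=0$ satisfies
$$\operatorname{Tr}\phi(V)=\int\phi''(b)\,d\nu,\qquad\operatorname{Tr}\phi(K)=\int\phi''(b/a)\,a^{-2}d\nu .$$
Apply this to $\phi(x)=(x^k)_\pm$, which is $C^2$ with $\phi''=k(k-1)(x^{k-2})_\pm$. The inequalities follow, since $(\sigma_k)_\pm$ is dominated by the $a$-marginal of $k(k-1)(b^{k-2})_\pm\nu$. $\square$

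Apply the proposition at the base point $H+tV$ and integrate against $(1-t)^{k-1}/(k-1)!$ over $[0,1]$. This gives
$$0\le f^{(k)}\le1\quad\Longrightarrow\quad\pm\operatorname{Tr}R_k(f)\le\operatorname{Tr}(V^k)_\pm/k!.\tag{5}$$
If $H>0$ and $H+V>0$, then $(H+tV)^{-1}V$ is similar to $(1+tK)^{-1}K$. Hence
$$0\le x^kf^{(k)}\le1\text{ on }(0,\infty)\quad\Longrightarrow\quad\pm\operatorname{Tr}R_k(f)\le\operatorname{Tr}\ell_k(K)_\pm .\tag{6}$$
If $x^kf^{(k)}=1$ on an interval containing the spectra of $H$ and $H+V$, then likewise
$$\operatorname{Tr}R_k(f)=\operatorname{Tr}\ell_k(K).\tag{7}$$

For fixed $H>0$, write $R_k(f;K)$ to show the dependence on $K$. Put $\|f\|_*=\sup_{x>0}|x^kf^{(k)}(x)|$.

**Lemma 7.** *Let $0<\delta\le1$. If $1+K,\,1+K'\ge\delta$ and $\|K\|_k,\|K'\|_k\le M$, then*
$$|\operatorname{Tr}R_k(f;K)-\operatorname{Tr}R_k(f;K')|\le C(k,\delta,M)\,\|f\|_*\,\|K-K'\|_k.\tag{8}$$

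*Proof.* The admissible $K$ form a convex set containing $0$. Let $u(K)=\operatorname{Tr}f(H^{1/2}(1+K)H^{1/2})$. For Hermitian $X$, Proposition 6 gives
$$|d^ku(K)[X,\dots,X]|\le\|f\|_*\big\|(1+K)^{-1/2}X(1+K)^{-1/2}\big\|_k^k\le\delta^{-k}\|f\|_*\|X\|_k^k .$$
By polarization, the symmetric $k$-linear form $d^ku(K)$ has norm at most $(k^k/k!)\delta^{-k}\|f\|_*$ with respect to $\|\cdot\|_k$.

The derivative of $K\mapsto\operatorname{Tr}R_k(f;K)$ in the direction $X$ is
$$du(K)[X]-\sum_{i<k-1}\frac1{i!}\,d^{i+1}u(0)[K,\dots,K,X].$$
This is a Taylor remainder of order $k-1$ for $du(\cdot)[X]$. It is therefore bounded by $C(k,\delta)M^{k-1}\|f\|_*\|X\|_k$. Integrate along the segment from $K'$ to $K$. $\square$

## 3. Approximation by matrices

Let $H\ge m>0$, put $A=H^{-1}$, and let $K=K^*$ be bounded.

Choose an orthonormal basis in which each vector lies in the range of some $P_l-P_{l-1}$. Let $\Pi_j$ project onto the first $j$ vectors. Then $\Pi_j\uparrow1$. Each $\Pi_j$ commutes with every $P_l$ and is dominated by some $P_l$. Put
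$$A_j=\Pi_jA\Pi_j,\qquad K_j=\Pi_jK\Pi_j,\qquad\hat H_j=(A_j|_{\operatorname{ran}\Pi_j})^{-1},\qquad\hat V_j=\hat H_j^{1/2}K_j\hat H_j^{1/2}.$$
Then $\hat H_j\ge m$, and $P_l\Pi_j$ is the spectral projection of $\hat H_j$ for $(0,2^l]$. Write
$$F(t)=f(H_t)-f(H),\qquad F_j(t)=f(\hat H_j+t\hat V_j)-f(\hat H_j),$$
where $F_j$ is extended by zero to the whole space.

Fix a compact interval $J_0\subset J$ containing $0$. Choose $\delta=2^{-p}$, $p\in\mathbb N$, with $1+tK\ge\delta$ on $J_0$. The same bound holds for every compression of $K$.

We use the following decoupling. Given $l$, let $K^0=P_l^\perp KP_l^\perp$, and let $H_t^0$ be the corresponding family. It equals $H$ on $\operatorname{ran}P_l$ and is at least $\delta2^l$ on the complement. Thus, for $t\in J_0$,
$$\|K-K^0\|_1\le2\|KP_l\|_1,\qquad f(H_t^0)=f(H)\ \text{ if }f=0\text{ on }[\delta2^l,\infty).\tag{9}$$
The same holds for the matrices, with $K_j-K_j^0=\Pi_j(K-K^0)\Pi_j$.

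For $r>0$, let $\mathcal F_r$ be the set of $f\in C^\infty(0,\infty)$ such that $f^{(i)}(x)=O(x^{-r-i})$ as $x\to\infty$, for all $i\ge0$.

**Lemma 8.** *For $f\in\mathcal F_r$, the function $F$ is smooth on $J$ in operator norm. Assume also one of the following:*

1. *$k\ge1$ and $K\in S^k$;*
2. *$k\ge0$ and (L$_r$) holds;*
3. *$k\ge0$, (L) holds, and $f$ vanishes for large $x$.*

*Then $F^{(k)}:J\to S^1$ is continuous. Moreover $F_j^{(k)}(t)\to F^{(k)}(t)$ in $S^1$, and $\sup_j\sup_{t\in J_0}\|F_j^{(k)}(t)\|_1<\infty$.*

*Proof.* Let $t\in J_0$ and $z\notin\mathbb R$. For a vector $u$, put $\alpha=\langle(1+tK)u,u\rangle\ge\delta\|u\|^2$ and $\beta=\|A^{1/2}u\|^2$. Then
$$\|u\|\,\|(1+tK-zA)u\|\ge|\alpha-z\beta|\ge|\operatorname{Im}z|\max(\alpha/|z|,\beta).$$
The same holds for $\bar z$. So $G=(1+tK-zA)^{-1}$ exists, and
$$\|G\|\le\frac{|z|}{\delta|\operatorname{Im}z|},\qquad\|A^{1/2}G\|,\ \|GA^{1/2}\|\le\frac{|z|^{1/2}}{\delta^{1/2}|\operatorname{Im}z|}.\tag{10}$$
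We have $(H_t-z)^{-1}=A^{1/2}GA^{1/2}$ and $\partial_tG=-GKG$.

First let $f(x)=\phi(2^{-l}x)$ with $\phi\in C_c^\infty(1/2,2)$. Choose an almost analytic extension $\tilde\phi$, supported in a fixed compact set, with
$$|\bar\partial\tilde\phi(\zeta)|\le C\|\phi\|_{C^{k+4}}|\operatorname{Im}\zeta|^{k+3}.$$
The Helffer–Sjöstrand formula [Da, §2.2] reads
$$f(H_t)=\frac1\pi\int\bar\partial\tilde\phi(\zeta)\;2^lA^{1/2}GA^{1/2}\,d^2\zeta,\qquad z=2^l\zeta .$$
By (10), the operators $G$, $2^{l/2}A^{1/2}G$ and $2^{l/2}GA^{1/2}$ have norm at most $C/|\operatorname{Im}\zeta|$, uniformly in $l$. For $k\ge1$,
$$\partial_t^k\big(2^lA^{1/2}GA^{1/2}\big)=(-1)^kk!\,\big(2^{l/2}A^{1/2}G\big)K(GK)^{k-1}\big(2^{l/2}GA^{1/2}\big).$$
Hence
$$\|F^{(k)}(t)\|\le C\|\phi\|_{C^{k+4}}\|K\|^k,\qquad\|F^{(k)}(t)\|_1\le C\|\phi\|_{C^{k+4}}\|K\|_k^k.\tag{11}$$

Under (L), apply (9) with $P_{l+1+p}$. It gives $F(t)=f(H_t)-f(H_t^0)$. The operator in the integrand for $F(t)$ then becomes
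$$-t\,\big(2^{l/2}A^{1/2}G\big)(K-K^0)\big(2^{l/2}G^0A^{1/2}\big),\qquad G^0=(1+tK^0-zA)^{-1}.$$
Every term of every $t$-derivative retains the factor $K-K^0$. So for $k\ge0$,
$$\|F^{(k)}(t)\|_1\le C\|\phi\|_{C^{k+4}}\|KP_{l+1+p}\|_1.\tag{12}$$
The constants in (11) and (12) depend only on $k$, $\delta$, $J_0$ and a bound for $\|K\|$.

All these formulas and bounds hold for $F_j$, with $A_j,K_j$ in place of $A,K$. The operators $A_j^{1/2},K_j,K_j^0,G_j,G_j^0$ converge strongly, together with their adjoints. By (G), the integrands converge in $S^1$. They are also continuous in $t$ in that norm. Dominated convergence proves the lemma for this $f$.

For general $f\in\mathcal F_r$, a dyadic partition of unity gives $f=\sum_{l\ge l_0}\phi_l(2^{-l}\cdot)$ on $[\delta m,\infty)$, with $\|\phi_l\|_{C^N}\le C_N2^{-lr}$ for every $N$. In case 3 the sum is finite. By (11) and (12), the resulting series converge uniformly in $j$ and $t\in J_0$. $\square$

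We record two consequences, valid in the situation of Lemma 8 with $k\ge1$. If $1\in J$, Taylor's formula gives
$$R_k(f)=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}F^{(k)}(t)\,dt\in S^1,\tag{13}$$
and $\operatorname{Tr}R_k(f)$ is the limit of the corresponding matrix traces. If $f^{(k)}\ge0$ on $(0,\infty)$ and $t\in J$, Proposition 6 gives
$$\operatorname{Tr}F^{(k)}(t)\ge0\ \text{ for even }k,\qquad\pm\operatorname{Tr}F^{(k)}(t)\ge0\ \text{ for odd }k\text{ if }\pm K\ge0.\tag{14}$$

## 4. Proof of Theorem 1

The hypotheses of Theorem 1 give no trace norm control of approximating operators. We replace such control by monotonicity and lower semicontinuity.

### 4.1 Local pairs

Let $m\le H\le H'$ in the form sense. Put $A=H^{-1}$, $B=H'^{-1}$ and $D=A-B\ge0$. For $0\le w\in C_c^\infty(0,\infty)$, let $\tilde w(y)=y^{-2}w(1/y)$ for $y>0$ and $\tilde w(y)=0$ otherwise. Define
$$\mathcal T_w(H,H')=\int_0^1\operatorname{Tr}\big[D^{1/2}\tilde w(A-sD)D^{1/2}\big]\,ds\in[0,\infty].$$
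The trace of positive operators is lower semicontinuous under strong convergence. So the integrand is lower semicontinuous in $s$. By Fatou's lemma, $\mathcal T_w$ is lower semicontinuous under strong convergence of $A$ and $B$.

Call $(H,H')$ a *local pair* if, in addition, $f(H')-f(H)\in S^1$ for all $f\in C_c^\infty(\mathbb R)$. The next lemma is a version of the Birman–Solomyak formula [BS] that does not require $D\in S^1$.

**Lemma 9.** *For a local pair and $f=I^1w$,*
$$\operatorname{Tr}\big(f(H')-f(H)\big)=\mathcal T_w(H,H')\ge0 .$$

*Proof.* Let $\psi(y)=f(1/y)$ for $y>0$, and $\psi(y)=0$ otherwise. Then $\psi$ is smooth, $\psi'=-\tilde w$, and $\psi$ vanishes on $(-\infty,2\varepsilon]$ for some $\varepsilon>0$.

Let $P=E_A((\varepsilon,\infty))$. Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,\varepsilon/2]$ and $\chi=1$ on $[\varepsilon,\infty)$. Since the pair is local,
$$D\chi(A)=\big[A\chi(A)-B\chi(B)\big]+B\big[\chi(B)-\chi(A)\big]\in S^1 .$$
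Hence $DP\in S^1$, and $D^0=P^\perp DP^\perp$ satisfies $D-D^0\in S^1$.

Put $X_s=A-sD$ and $Y_s=A-sD^0$. We claim that for every smooth $\phi$,
$$\operatorname{Tr}\big(\phi(X_1)-\phi(Y_1)\big)=-\int_0^1\operatorname{Tr}\big(D\phi'(X_s)-D^0\phi'(Y_s)\big)\,ds.\tag{15}$$
If bounded operators satisfy $U-U'\in S^1$ and $W-W'\in S^1$, then
$$\operatorname{Tr}(UW-U'W')=\operatorname{Tr}(WU-W'U').$$
This follows by writing $UW-U'W'=(U-U')W+U'(W-W')$. Apply it to each term of $\frac{d}{ds}(X_s^n-Y_s^n)$ and use $X_0=Y_0$. This proves (15) for polynomials.

Next, for self-adjoint $X,Y$ with spectra in a fixed compact interval, we have the standard bound $\|\phi(X)-\phi(Y)\|_1\le C\|\phi\|_{C^2}\|X-Y\|_1$. Also
$$D\phi'(X_s)-D^0\phi'(Y_s)=(D-D^0)\phi'(X_s)+D^0\big(\phi'(X_s)-\phi'(Y_s)\big).$$
So both sides of (15) are defined and continuous in the $C^3$ norm on that interval. The claim follows.

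The operator $Y_s$ commutes with $P$. It equals $A$ on $\operatorname{ran}P$ and is at most $\varepsilon$ on the complement. Thus $\psi(Y_1)=\psi(A)$ and $D^0\psi'(Y_s)=0$. Consequently $D\tilde w(X_s)\in S^1$, and (15) becomes
$$\operatorname{Tr}\big(f(H')-f(H)\big)=\int_0^1\operatorname{Tr}\big(D\tilde w(X_s)\big)\,ds .$$

Finally, let $Z\ge0$ be bounded with $DZ\in S^1$, and let $Q_n=E_D((1/n,\infty))$. The operator
$$Q_nD^{1/2}ZD^{1/2}Q_n=(D^{-1/2}Q_n)(DZ)(D^{1/2}Q_n)$$
has trace $\operatorname{Tr}(Q_nDZ)$. Letting $n\to\infty$ gives $\operatorname{Tr}(D^{1/2}ZD^{1/2})=\operatorname{Tr}(DZ)$. Take $Z=\tilde w(X_s)$. $\square$

### 4.2 Monotone finite-rank approximation

Let $v$ be as in Theorem 1. Define $q[u]=v[H^{-1/2}u]$ on $H^{1/2}\mathcal D$, and $q=\infty$ elsewhere. Since $\|u\|^2+q[u]=(h+v)[H^{-1/2}u]$, the form $q$ is closed. It is therefore given by a self-adjoint operator $Q\ge0$ in the closure $\mathcal H_0$ of its domain.

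On $\mathcal H_0\oplus\mathcal H_0^\perp$, the forms of the bounded operators $\min(Q,n)\oplus n$ increase to $q$. So $q$ is a countable sum of bounded positive forms. By Parseval's identity, each of these is a sum of positive rank-one forms. Hence there are finite-rank operators $0\le K_{[1]}\le K_{[2]}\le\cdots$ with $\langle K_{[N]}u,u\rangle\uparrow q[u]$ for every $u$.

Let $H_{N,t}$ be the family associated with $H$ and $K_{[N]}$. Then
$$H\le H_{N,t}\le H_{N+1,t}\le H_t,$$
and $H^{-1}-H_{N,t}^{-1}$ has finite rank. By the monotone convergence theorem for forms [Si1], $H_{N,t}^{-1}\to H_t^{-1}$ strongly.

By (K) with $g=-1/x$, the pair $(H,H_{N,t})$ is local and has a Krein function $\xi_{N,t}$. The pair $(H_{N,t},H_{N+1,t})$ is then local too. Lemma 9 gives $0\le\xi_{N,t}\le\xi_{N+1,t}$ almost everywhere.

**Lemma 10.** *If $(H,H_t)$ is a local pair, then for every $f\in C_c^\infty(\mathbb R)$,*
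$$\operatorname{Tr}\big(f(H_{N,t})-f(H)\big)\longrightarrow\operatorname{Tr}\big(f(H_t)-f(H)\big).$$

*Proof.* On $[m,\infty)$, the function $f$ is a difference of two functions $I^1w$ with $0\le w\in C_c^\infty(0,\infty)$. So assume $f=I^1w$. The pair $(H_{N,t},H_t)$ is local, and Lemma 9 gives
$$\mathcal T_w(H,H_t)-\mathcal T_w(H,H_{N,t})=\mathcal T_w(H_{N,t},H_t)\ge0 .$$
Lower semicontinuity gives $\mathcal T_w(H,H_t)\le\liminf_N\mathcal T_w(H,H_{N,t})$. Together these prove convergence. $\square$

### 4.3 Part (a)

We may assume $\Theta\ne\emptyset$. By Bernstein's theorem, $g'(x)=\int_{[0,\infty)}e^{-\beta x}d\omega(\beta)$ with $\omega\ge0$ and $\omega\neq0$. Put $\beta_N=2^{-N}(\lfloor2^N\beta\rfloor+1)$, and define
$$w_N(x)=\int_{[0,N)}e^{-\beta_Nx}\,d\omega(\beta),\qquad\Phi_N(t)=\int w_N\,\xi_{N,t}\,dx .$$
Each $w_N$ is a finite positive combination of decaying exponentials, and $w_N\uparrow g'$ on $(0,\infty)$.

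For $\beta>0$, (K) gives
$$\beta\int e^{-\beta x}\xi_{N,t}\,dx=\operatorname{Tr}\big(e^{-\beta H}-e^{-\beta H_{N,t}}\big).$$
By Lemma 8, the right side is a pointwise limit of the same expressions for matrices. These are Bernstein functions of $t$ by Stahl's theorem, or by Proposition 6. Thus $\Phi_N$ is a Bernstein function. The sequence $\Phi_N$ increases to a limit $\Phi$ with values in $[0,\infty]$.

Let $t\in\Theta$. By (K), the pair $(H,H_t)$ is local and has a Krein function $\xi_t$. Lemma 10 and the monotonicity of $\xi_{N,t}$ give $\xi_{N,t}\uparrow\xi_t$ almost everywhere. By monotone convergence,
$$\Phi(t)=\int g'\xi_t\,dx=\operatorname{Tr}\big(g(H_t)-g(H)\big)<\infty .$$
Bernstein functions satisfy $\Phi_N(s)\le\max(1,s/t)\,\Phi_N(t)$. So $\Phi$ is finite everywhere, and it is a Bernstein function by (B).

Now suppose $\Theta=(0,\infty)$. Let $H_{0+}\ge H$ be the operator of the closure of $h|_{\mathcal D}$. By the convergence theorem for decreasing forms [Si1], $H_t^{-1}\to H_{0+}^{-1}$ strongly as $t\downarrow0$. The domain $\mathcal D$ is a core exactly when $H_{0+}=H$. Below, $w\in C_c^\infty(0,\infty)$ satisfies $0\le w\le g'$.

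Suppose $H_{0+}=H$. For $t<1$, Lemma 9 gives $\xi_t\le\xi_1$ and
$$\mathcal T_w(H_t,H_1)=\int w(\xi_1-\xi_t)\le\Phi(1)-\Phi(t).$$
Lower semicontinuity yields $\int w\xi_1=\mathcal T_w(H,H_1)\le\Phi(1)-c$. Taking the supremum over $w$ gives $\Phi(1)\le\Phi(1)-c$. So $c=0$.

Conversely, suppose $c=0$. Then
$$\mathcal T_w(H,H_{0+})\le\liminf_{t\downarrow0}\mathcal T_w(H,H_t)\le c=0 .$$
The integrand defining $\mathcal T_w(H,H_{0+})$ is nonnegative and lower semicontinuous, so it vanishes at $s=0$. That is, $\tilde w(A)^{1/2}D^{1/2}=0$ for all such $w$, where $D=H^{-1}-H_{0+}^{-1}$. Since $A$ is injective and $g'>0$, we get $D=0$. $\square$

### 4.4 Part (b)

Put $\Psi_f(t)=\operatorname{Tr}(f(H_t)-f(H))$, and suppose $f^{(k)}\ge0$ on $(0,\infty)$. By Lemmas 8 and 10 and (14), $\Psi_f$ is a pointwise limit of smooth functions with nonnegative $k$th derivative. So its divided differences of order $k$ are nonnegative. For $k\ge2$, a function with this property on an open interval is of class $C^{k-2}$ (see [Bu]).

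Now let $f\in C_c^\infty(\mathbb R)$ and $k\geq2$ be arbitrary. Choose $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi\ge|f^{(k)}|$, and write $f=(f+I^k\varphi)-I^k\varphi$. Both terms have nonnegative $k$th derivative on $(0,\infty)$, so $\Psi_f\in C^{k-2}$. Hence $\Psi_f$ is smooth. The sign statement follows from the sign of the divided differences. $\square$

## 5. Proof of Theorem 2

Take $J_0=[0,1]$ in Section 3. By (13), $R_k(f)\in S^1$.

**Existence under (L).** First let $k=1$. Given $l$, take $K^0$ as in (9). Then $H_1^{-1}-(H_1^0)^{-1}\in S^1$. By (K) and (9), there is a locally integrable function, vanishing below $\delta m$, that satisfies (1) for all $f\in C_c^\infty(-\infty,\delta2^l)$.

For two values of $l$, these functions differ by a constant on the smaller half-line, and the constant is zero. So they patch together to give $\eta_1$.

Let $\sigma_{k,j}$ be the measures of Proposition 6 for $(\hat H_j,\hat V_j)$. They are supported in $[m,\infty)$. Their variations on compact sets are bounded uniformly in $j$, for the following reasons.

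- For $k=1$, we have $|\sigma_{1,j}|((0,2^l])\le2^l\|KP_l\|_1$.
- For even $k$, the measures are positive, and $\int\varphi\,d\sigma_{k,j}$ converges by Lemma 8 applied to $I^k\varphi$.
- For odd $k\ge3$, the last assertion of Proposition 6 reduces the claim to the even case.

A vague subsequential limit $\sigma_k$ therefore satisfies $\operatorname{Tr}F^{(k)}(0)=\int f^{(k)}d\sigma_k$ for all $f\in C_c^\infty(\mathbb R)$. Since $R_{k+1}(f)=R_k(f)-F^{(k)}(0)/k!$, integration by parts shows that
$$\eta_{k+1}(x)=\frac{\sigma_k((-\infty,x])}{k!}-\int_{-\infty}^x\eta_k(y)\,dy$$
defines spectral shift functions of all orders. They vanish below $\delta m$.

**Existence for $K\in S^k$.** By Lemma 8 and (13), inequality (8) holds in infinite dimensions. We now use a density argument, as in [PSS].

Each $K_i=\Pi_iK\Pi_i$, regarded as a perturbation of $H$ itself, satisfies (L). Let $\eta_k[K_i]$ be its spectral shift function. Apply (8) to $f=I^k(x^{-k}\varphi)$, where $\varphi\in C_c^\infty(0,\infty)$ and $|\varphi|\le1$. This gives
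$$\int_0^\infty\big|\eta_k[K_i]-\eta_k[K_{i'}]\big|\,x^{-k}dx\le C\|K_i-K_{i'}\|_k,$$
and the same bound with $0$ in place of $K_{i'}$. So $\eta_k[K_i]$ converges in $L^1(x^{-k}dx)$ to a function $\eta_k$ vanishing below $\delta m$. By (8) again, $\operatorname{Tr}R_k(f;K_i)\to\operatorname{Tr}R_k(f;K)$. Hence $\eta_k$ satisfies (1).

**Uniqueness, support and sign.** Uniqueness holds because a polynomial that vanishes on a half-line is zero.

Let $m'=\min(\inf\sigma(H),\inf\sigma(H_1))$. Then $H_t\ge m'$ for $t\in[0,1]$, so $R_k(f)=0$ for $f\in C_c^\infty(-\infty,m')$. Thus $\eta_k$ is a polynomial on $(-\infty,m')$, and hence zero there.

The sign rule follows from (13) and (14) with $f=I^k\varphi$ and $\varphi\ge0$.

**Proof of (3).** The function $\ell_k$ has the sign of $\kappa^k$, and $|\ell_k|$ increases as $\kappa$ moves away from $0$. By the min–max principle,
$$\operatorname{Tr}\ell_k(K_j)_\pm\uparrow\operatorname{Tr}\ell_k(K)_\pm<\infty .$$
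Apply (6) to $f=I^k(x^{-k}\varphi)$, with $\varphi\in C_c^\infty(0,\infty)$ and $0\le\varphi\le1$. Let $j\to\infty$ and take the supremum over $\varphi$. This gives the inequalities in (3).

For the identity, fix $i$ and choose $l$ with $\Pi_i\le P_l$. In the matrix approximations to $(H,K_i)$ with $j\ge i$, the perturbation acts only on the block $\operatorname{ran}P_l\Pi_j$. On this block the spectra lie in $[\delta m,(1+\|K\|)2^l]$. If $\varphi=1$ on that interval, (7) gives
$$\int\varphi\,\eta_k[K_i]\,x^{-k}dx=\operatorname{Tr}\ell_k(K_i).$$
Let $\varphi\uparrow1$, and then let $i\to\infty$. $\square$

## 6. Proof of Theorem 3

**(a)** The first assertion is Lemma 8 with $k=0$.

Now let $W=VH^{-n}\in S^1$. Put $\Delta_l=P_l-P_{l-1}$ and
$$w_{il}=\|\Delta_iW\Delta_l\|_1+\|\Delta_lW\Delta_i\|_1 .$$
Since $V$ is symmetric, $\|\Delta_iV\Delta_l\|_1\le2^{n\min(i,l)}w_{il}$. Since $n\ge1$, it follows that
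$$2^{-l(n-1)}\|\Delta_iK\Delta_l\|_1\le2^{\,1-l(n-1)-(i+l)/2+n\min(i,l)}\,w_{il}\le2^{\,1-|i-l|/2}\,w_{il}.$$
For fixed $d\in\mathbb Z$, the blocks $\Delta_{l+d}W\Delta_l$ lie in distinct block rows and distinct block columns of $W$. Hence $\sum_l\|\Delta_{l+d}W\Delta_l\|_1\le\|W\|_1$. Summing over $i$ and $l$ gives
$$\sum_l2^{-l(n-1)}\|K\Delta_l\|_1<\infty .$$
Also $\Delta_l=0$ when $2^l<m$. So for $r>0$ with $r\ge n-1$,
$$\sum_l2^{-lr}\|KP_l\|_1\le\frac1{1-2^{-r}}\sum_l2^{-lr}\|K\Delta_l\|_1<\infty .$$

For optimality, let $0<r<n-1$. On $\ell^2(\mathbb N)$ take $H=\operatorname{diag}(j^{1/(r+1)})$ and $V=1$. Then (2) holds because $\sum_jj^{-n/(r+1)}<\infty$. The eigenvalues of $H^{-r}-(H+t)^{-r}$ are asymptotic to $rt/j$, so they are not summable.

**(b)** By Lemma 8, $\operatorname{Tr}F^{(k)}$ is continuous on $J$ and is the pointwise limit of $\operatorname{Tr}F_j^{(k)}$.

If $v\ge0$, each $(-1)^k\operatorname{Tr}F_j^{(k)}$ is completely monotone by Proposition 6. The claim follows from (B), Bernstein's theorem and continuity at $0$.

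Now let $k$ be even and $f=e^{-x}$. Apply Stahl's theorem to $\hat V_j+\|\hat V_j\|\ge0$. It shows that $\operatorname{Tr}e^{-\hat H_j-t\hat V_j}$ is the two-sided Laplace transform of a compactly supported positive measure. Hence so is its $k$th derivative.

By Widder's theorem [Wi, Chapter VI, §21], a continuous function $\phi$ on an open interval is the two-sided Laplace transform of a positive measure if and only if the kernel $\phi((s+t)/2)$ is positive semidefinite. This property passes to the limit $\operatorname{Tr}F^{(k)}$. The representing measure is finite because $0\in J$. $\square$

## 7. Proof of Theorem 4

**(a)** Choose $\Pi_j$ as in Section 3, but from a basis adapted to the subspaces $\operatorname{ran}E_H([l,l+1))$, $l\in\mathbb Z$. Put $\hat H_j=\Pi_jH\Pi_j$ and $\hat V_j=\Pi_jV\Pi_j$.

On each of these invariant subspaces, $\hat H_j\to H$ boundedly and strongly. Also $\hat V_j\to V$ in $S^k$. So the resolvents of $\hat H_j$ and $\hat H_j+\hat V_j$ converge strongly to those of $H$ and $H+V$.

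For $f\in C_c^\infty(\mathbb R)$, the Helffer–Sjöstrand formula gives
$$R_k(f)=\frac{(-1)^k}{\pi}\int\bar\partial\tilde f(z)\,(H+V-z)^{-1}\big(V(H-z)^{-1}\big)^k\,d^2z .$$
Let $\eta_{k,j}$ be the compactly supported spectral shift function of the $j$th matrix pair. By (G) and dominated convergence, $\int f^{(k)}\eta_{k,j}\to\int f^{(k)}\eta_k$. By (5) and the min–max principle,
$$\int(\eta_{k,j})_\pm\,dx\le\frac{\operatorname{Tr}(\hat V_j^k)_\pm}{k!}\le\frac{\operatorname{Tr}(V^k)_\pm}{k!}.$$

Along a subsequence, the measures $(\eta_{k,j})_\pm dx$ converge vaguely to positive measures $\mu^\pm$ with the same mass bounds. The finite measure $\mu^+-\mu^--\eta_k\,dx$ has zero $k$th distributional derivative. It is therefore an integrable polynomial, and so it is zero. Thus $(\eta_k)_\pm dx\le\mu^\pm$, which proves the bound.

In dimension one, $H=0$ and $V=1$ give $\eta_k(x)=(1-x)^{k-1}/(k-1)!$ on $[0,1]$. So the constant is attained.

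**(b)** On $\bigoplus_{j\ge1}\mathbb C^2$ take
$$H=\bigoplus_j\begin{pmatrix}j&0\\0&-j\end{pmatrix},\qquad V=\bigoplus_j\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $V(H-i)^{-1}\in S^2$ and $V(H-i)^{-2}\in S^1$. The $j$th block of $H+tV$ has eigenvalues $\pm\sqrt{j^2+t^2}$. Put $\omega_j=\sqrt{j^2+1}$. For $f\in C_c^\infty(\mathbb R)$ only finitely many blocks contribute, and
$$\operatorname{Tr}R_2(f)=\sum_j\big[f(\omega_j)+f(-\omega_j)-f(j)-f(-j)\big]=\int f''\eta\,dx,$$
where
$$\eta(x)=\sum_j\big[(|x|-\omega_j)_+-(|x|-j)_+\big].$$
Since $\sum_j(\omega_j-j)=\infty$, the even function $\eta$ tends to $-\infty$ as $|x|\to\infty$. Every spectral shift function of order $2$ equals $\eta$ plus an affine function, so its even part also tends to $-\infty$. It cannot be nonnegative. $\square$

## References

[BS] M. Sh. Birman, M. Z. Solomyak, Remarks on the spectral shift function, *J. Soviet Math.* 3 (1975), 408–419.

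[Bu] P. S. Bullen, A criterion for $n$-convexity, *Pacific J. Math.* 36 (1971), 81–98.

[CNP] A. Chattopadhyay, T. D. H. van Nuland, C. Pradhan, Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations, arXiv:2404.18422.

[Da] E. B. Davies, *Spectral Theory and Differential Operators*, Cambridge University Press, 1995.

[DLV] T. H. Dinh, C. T. Le, T. D. Vuong, Positive planar measures for spectral pinching and the corrected BMV conjecture, arXiv:2610.31851.

[DNN] A. Deuchert, P. T. Nam, M. Napiórkowski, The Gibbs state of the mean-field Bose gas, preprint, 2025.

[He] O. Heinävaara, Tracial joint spectral measures, arXiv:2310.03227.

[Ko] L. S. Koplienko, The trace formula for perturbations of nonnuclear type, *Siberian Math. J.* 25 (1984), 735–743.

[Kr] M. G. Krein, On the trace formula in perturbation theory, *Mat. Sbornik* 33 (1953), 597–626.

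[NS] T. D. H. van Nuland, A. Skripka, Spectral shift for relative Schatten class perturbations, *J. Spectr. Theory* 12 (2022).

[PRT] L. Păunescu, F. Rădulescu, A. Thom, The Bessis–Moussa–Villani conjecture in finite von Neumann algebras, arXiv:2611.23122.

[PS1] C. Pradhan, A. Skripka, Positivity of spectral shift functions and infinite-dimensional BMV conjecture, arXiv:2512.05587.

[PS2] C. Pradhan, A. Skripka, BMV conjecture and positivity of spectral shift for relatively Schatten perturbations, arXiv:2611.05879.

[PSS] D. Potapov, A. Skripka, F. Sukochev, Spectral shift function of higher order, *Invent. Math.* 193 (2013), 501–538.

[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[Si1] B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, *J. Funct. Anal.* 28 (1978), 377–385.

[Si2] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

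[St] H. R. Stahl, Proof of the BMV conjecture, *Acta Math.* 211 (2013), 255–290.

[Wi] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
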